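\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\rF}{\mathscr{F}}
\newcommand{\rG}{\mathscr{G}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Scalar Stratonovich SDEs with irregular coefficients:\\
the Wong--Zakai theorem without smoothness}
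\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the scalar Stratonovich equation $\di X=b(X)\,\di t+\sigma(X)\circ\di B$ driven by an
$m$-dimensional Brownian motion. We prove that its polygonal, mollified and Ornstein--Uhlenbeck
approximations converge in law for every continuous $b$ and every continuous non-vanishing $\sigma$,
as long as the limit does not explode. No modulus of continuity is required. The theorem extends to
degenerate, unbounded and discontinuous coefficients, and for $\di X=|X|^\alpha\circ\di B$ it selects
the symmetric solution. For a bounded measurable $\sigma$ with values locally in a half-space, the
polygonal Wong--Zakai theorem holds if and only if $\sigma/|\sigma|$ is essentially continuous almost
everywhere, and we compute the anomalous limit which appears otherwise. These results follow from an
invariance principle for time-reversible sequences of random homeomorphisms, whose proof rests on an
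exact conservation law.
\end{abstract}

\section{Introduction}

\citet{WZ65} discovered that if a Brownian motion $B$ is replaced by a piecewise smooth approximation
$B^\e$, then the solutions of the ordinary differential equation
\begin{equation}\label{e:ode}
\dot X^\e_t=b(X^\e_t)+\sigma(X^\e_t)\cdot\dot B^\e_t,\qquad X_0^\e=x_0,
\end{equation}
converge to the solution of the Stratonovich equation
\begin{equation}\label{e:sde}
X_t=x_0+\int_0^t b(X_s)\,\di s+\int_0^t\sigma(X_s)\circ\di B_s.
\end{equation}
Their theorem is the main reason for reading physical models with white noise in the Stratonovich sense.
In this paper $X$ is real valued, $B$ is $m$-dimensional, and $\sigma\colon\bR\to\bR^m$.

The standard form of the theorem for several noises assumes $\sigma\in C^2_b$, see
\cite[Section VI.7]{IW89}. Later versions allow Sobolev coefficients \citep{RZ11}, a locally Lipschitz
derivative of $\sigma$ \citep{LZZ24}, or a singular drift together with $\sigma\in C^2_b$ \citep{LRS22}.
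The diffusion approximation of equations with a rapidly mixing noise, from \cite{Kh66} and \cite{PK74} to
\cite{RX21} and \cite{CFKMZ22}, also differentiates the noise coefficient in the space variable.

Models of heterogeneous media often have no such derivative. An example is the equation
\begin{equation}\label{e:hdp}
\di X=|X|^\alpha\circ\di B,\qquad \alpha\in(-1,1),
\end{equation}
of \cite{CCM13}. \citet{PS20} showed that for $\alpha\in(0,1)$ it has a whole family of strong Markov
solutions spending zero time at $0$, built from skew Brownian motions. In \cite{PS25} they proved that a
small ambient white noise selects the symmetric member of this family, which they call the benchmark
solution. Other interpretations of \eqref{e:hdp} are treated by \cite{CP25}. Behind these works lies a
general question: \emph{which process does the physical equation \eqref{e:ode} produce when $\sigma$ is
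irregular?}

For $m=1$, $b=0$ and a continuous $\sigma>0$, the answer follows by separation of variables. As soon as the direction
$\sigma/|\sigma|$ varies, for instance because an ambient noise is present, there is no such formula, and the
usual expansion breaks down. If $\e^2$ is the correlation time of $\dot B^\e$, then $X^\e$ makes about
$\e^{-2}$ steps of size $\e$, so one needs the mean of a step with precision $o(\e^2)$. Continuity of $\sigma$
gives only the precision $o(\e)$. We shall see that for a non-symmetric noise these errors can indeed dominate the motion.

We show that for a time-reversible noise they cancel. By Theorem~\ref{t:wz}, all solutions of \eqref{e:ode}
converge in law to one and the same solution of \eqref{e:sde} whenever $b$ and $\sigma\neq0$ are continuous
and there is no explosion. To our knowledge, convergence was not known for general nowhere differentiable
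coefficients in any H\"older class. The theorem also covers degenerate and discontinuous coefficients, which may be
regularized at an arbitrary rate. Theorem~\ref{t:iff} locates the exact boundary among bounded measurable
coefficients with values locally in a half-space. Both theorems are deduced from Theorem~\ref{t:ip}, an
invariance principle which needs neither Gaussian noise nor continuous coefficients.

The method starts from an idea of \cite{DKNP13}. For a fixed symmetric random walk on the homeomorphisms of
the line, they showed that the distribution function of a stationary measure is harmonic, and they used a
conserved area to bound the displacements in this coordinate. We extend these two facts to dependent sequences
and use them to identify the stationary measure in the diffusive limit. The underlying duality goes back to
\cite{Si76}. That reversibility rules out a mean current is known in the theory of ratchets, see \cite{Re01}.
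Scaling limits of small random monotone maps with rotation invariant laws were obtained by \cite{NT15}; in that
setting a single trajectory is a random walk.

In Section~\ref{s:can} we define the solution of \eqref{e:sde} which will appear in the limit. The main results
are stated in Sections~\ref{s:wz} and \ref{s:ip}. In Section~\ref{s:role} we show that both reversibility and the
restriction to scalar equations are essential. Sections~\ref{s:pip}--\ref{s:piff} contain the proofs of the three theorems.

\section{Preliminaries and conventions}\label{s:pre}

Let $B$ be a two-sided standard Brownian motion in $\bR^m$. For $\e>0$ we put $W_s=\e^{-1}B_{\e^2s}$ and
$\dot B^\e_t=\e^{-1}\eta_{t/\e^2}$, where $\eta$ is one of the following processes:
\begin{enumerate}
\item[(a)] \emph{polygonal approximation:} $\eta_s=W_k-W_{k-1}$ for $s\in[k-1,k)$, $k\in\bZ$;
\item[(b)] \emph{mollification:} $\eta_s=\int\varrho(s-r)\,\di W_r$, where $\varrho$ is a smooth probability
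density with compact support;
\item[(c)] \emph{Ornstein--Uhlenbeck noise:} $\eta_s=\int_{-\infty}^s\ex^{r-s}\,\di W_r$.
\end{enumerate}
In each case $(\eta_s)$ and $(-\eta_{-s})$ have the same law as locally integrable functions, and
$\int_0^t\eta_s\,\di s-W_t$ is bounded in $L^2$. A time shift of $B$ of order $\e^2$ affects none of our statements.
We may therefore assume in (b) that $\varrho$ is supported in $[0,R]$. In (a) we put $R=0$.

The symbol $\Rightarrow$ denotes convergence in law. For processes it refers to the locally uniform topology,
and discrete time processes are interpolated linearly. Locally uniform convergence in probability is abbreviated
to u.c.p. For a measure $\nu$ on $\bR$ and $z<y$ we set $\nu(y,z]=-\nu(z,y]$, and similarly for integrals over $(y,z]$.
We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Constants $C$, $C_p$ never depend on the index $n$ of an
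approximation.

\section{Canonical solution}\label{s:can}

Let $\sigma$ and $b$ be Borel functions, and put
\[
G(x)=\int_0^x\frac{\di z}{|\sigma(z)|},\qquad e=\frac{\sigma}{|\sigma|},\qquad \beta=\frac{b}{|\sigma|}.
\]
At the zeros of $\sigma$ we let $e$ be a fixed unit vector and $\beta=0$. The pair $(\sigma,b)$ is called
\emph{admissible} if $1/|\sigma|$ is locally integrable and $\beta$ is locally bounded.

If $\sigma$ is smooth and has no zeros, the chain rule turns \eqref{e:sde} into
$\di G(X)=\beta(X)\,\di t+e(X)\circ\di B$. Since $e\cdot e'=0$, the last integral has no It\^o correction.
Hence \eqref{e:sde} is equivalent to an equation which contains no derivatives.

\begin{dfn}
Let $(\sigma,b)$ be admissible. A \emph{canonical solution} of \eqref{e:sde} is a pair $(X,B)$ of continuous adapted
processes on some stochastic basis such that $B$ is a Brownian motion on this basis and
\begin{equation}\label{e:can}
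G(X_t)=G(x_0)+\int_0^t\beta(X_s)\,\di s+\int_0^t e(X_s)\cdot\di B_s .
\end{equation}
It is called strong if $X$ is adapted to the augmented filtration of $B$.
\end{dfn}

\begin{lem}\label{l:pair}
Let $r\colon\bR\to\bR^m$ be Borel with $|r|\le1$. Let $Y$ and $B$ be Brownian motions in $\bR$ and $\bR^m$ with respect
to a common filtration, with $B_0=0$ and $[Y,B]_t=\int_0^tr(Y_s)\,\di s$. Such a pair exists for every law of $Y_0$.
Its law is unique and depends continuously on the law of $Y_0$. If $|r|=1$, then $\di Y=r(Y)\cdot\di B$.
\end{lem}

\begin{proof}
Let $\Sigma=I-rr^{\top}$. Given $Y$ and an independent Brownian motion $B'$, put
$\di B=r(Y)\,\di Y+\Sigma^{1/2}(Y)\,\di B'$. This gives existence. It also gives continuity in the starting point,
by the It\^o isometry and the continuity of translations in $L^2_{\mathrm{loc}}$.

For an arbitrary pair, the martingale $M=B-\int r(Y)\,\di Y$ is orthogonal to $Y$. If $u$ is a deterministic step
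function with compact support, then
\[
\mathcal E_t=\exp\Big(\mathrm i\int_0^tu_s\cdot\di M_s+\frac12\int_0^tu_s\cdot\Sigma(Y_s)u_s\,\di s\Big)
\]
is a bounded martingale orthogonal to $Y$. The martingale representation theorem for $Y$ yields
$\E[\mathcal E_\infty\,|\,Y]=1$, which determines the conditional law of $M$ given $Y$. Finally, for $|r|=1$ the
martingale $Y-\int r(Y)\cdot\di B$ has zero quadratic variation.
\end{proof}

By Lemma~\ref{l:pair} and Girsanov's theorem, a canonical solution exists and the law of $(X,B)$ is unique, up to
explosion. \emph{We assume throughout that $X$ does not explode.} This holds, for example, if $G(\bR)=\bR$ and
$\beta$ is bounded. For \eqref{e:hdp} the canonical solution is the benchmark solution
\begin{equation}\label{e:bench}
X_t=\big((1-\alpha)B_t+(x_0)^{1-\alpha}\big)^{\frac1{1-\alpha}},\qquad (x)^\lambda=|x|^\lambda\sign x .
\end{equation}
For $\sigma=(|x|^\alpha,\kappa)$ it is the weak solution constructed by the same transformation in \cite{PS25}.
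We do not claim that the covariation of $\sigma(X)$ and $B$ exists for every admissible $\sigma$.

\section{Wong--Zakai approximations}\label{s:wz}

For discontinuous coefficients, equation \eqref{e:ode} may have no solution. We therefore let the coefficients vary.
Let $\e_n\to0$, let $\sigma_n$, $b_n$ be continuous, and let $X^n$ be any measurable choice of a solution of
\begin{equation}\label{e:oden}
\dot X^n_t=b_n(X^n_t)+\sigma_n(X^n_t)\cdot\dot B^{\e_n}_t,\qquad X^n_0=x_0,
\end{equation}
defined up to its blow-up time. The solution need not be unique, and $X^n$ need not be adapted. We define
$G_n$, $e_n$, $\beta_n$ from $(\sigma_n,b_n)$ as before.

\begin{thm}\label{t:wz}
Let $(\sigma,b)$ be admissible, with canonical solution $(X,B)$. Assume that
\begin{enumerate}
\item[\textup{(A1)}] every point has a neighbourhood $U$ and a vector $q\in\bR^m$ such that, for all large $n$,
$\sigma_n\ne0$ and $q\cdot\sigma_n\ge|\sigma_n|+|b_n|$ on $U$;
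\item[\textup{(A2)}] $G_n(x)\to G(x)$ for every $x$;
\item[\textup{(A3)}] for almost every $x$, we have $e_n(x_n)\to e(x)$ and $\beta_n(x_n)\to\beta(x)$ whenever $x_n\to x$.
\end{enumerate}
Then for each of the approximations \textup{(a)--(c)} the blow-up times tend to infinity in probability and
\[
(X^n,B)\Rightarrow(X,B).
\]
If the canonical solution is strong, then $X^n\to X$ in u.c.p.
\end{thm}

The hypotheses do not involve $\e_n$. \citet{LRS22} ask whether the noise has to be approximated faster than the
drift. For scalar equations with a locally bounded, almost everywhere continuous drift and a continuous
non-vanishing $\sigma$, Theorem~\ref{t:wz} shows that it does not. The choice $(\sigma_n,b_n)=(\sigma,b)$ gives the following result.

\begin{cor}
Let $b$ and $\sigma$ be continuous and let $\sigma$ have no zeros. Then every choice of solutions of \eqref{e:ode}
satisfies $(X^\e,B)\Rightarrow(X,B)$ as $\e\to0$.
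\end{cor}

For \eqref{e:hdp} one can remove the correlation time, the smoothing of the medium and the ambient noise simultaneously.

\begin{cor}
Let $\alpha\in(-1,1)$, and let $\e_n>0$, $\delta_n>0$, $\kappa_n\ge0$ tend to zero at arbitrary rates. Then the solutions of
\[
\dot X^n=\big(|X^n|^2+\delta_n^2\big)^{\alpha/2}\,\dot B^{1,\e_n}+\kappa_n\dot B^{2,\e_n},\qquad X_0^n=x_0,
\]
converge in u.c.p.\ to the benchmark solution \eqref{e:bench} driven by $B^1$. If $\alpha>0$ and $\kappa_n>0$, one may also take $\delta_n=0$.
\end{cor}

Indeed, (A1) holds with $q=(1,1)$, (A2) follows by dominated convergence, and (A3) holds at every $x\ne0$ with $e=(1,0)$.

Theorem~\ref{t:wz} puts no continuity condition on $|\sigma|$, but (A3) restricts the direction $e$. This restriction
cannot be avoided. Let $\cC(x)$ be the set of essential limit values of $e$ at $x$. It consists of those $u$ for which
$\{y\colon|y-x|<r,\ |e(y)-u|<r\}$ has positive measure for all $r>0$, and it is non-empty and compact. We call $e$
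\emph{essentially continuous} at $x$ if $\cC(x)$ is a single point. Put
\begin{equation}\label{e:aeff}
\begin{aligned}
\Gamma(x)&=\{z\in\bR^m\colon z\cdot u>0\text{ for all }u\in\cC(x)\},\\
a_*(x)&=\E\big[(Z\cdot\sigma(x))^2\,;\ Z\in\Gamma(x)\cup(-\Gamma(x))\big],
\end{aligned}
\end{equation}
where $Z$ is a standard Gaussian vector.

\begin{thm}\label{t:iff}
Let $b=0$ and let $\sigma$ be bounded and measurable. Assume that every point has a neighbourhood on which
$q\cdot\sigma\ge1$ for some $q\in\bR^m$. Let $X^{\e,\delta}$ solve \eqref{e:ode} with the polygonal approximation and with $\sigma$ replaced by
$\sigma^\delta=\sigma*\delta^{-1}\varrho(\cdot/\delta)$.

1. The convergence $X^{\e,\delta}\Rightarrow X$ as $(\e,\delta)\to(0,0)$ holds if and only if $\sigma/|\sigma|$ is
essentially continuous almost everywhere.

2. In all cases, if $\e_n\to0$ and $\delta_n\to0$ fast enough, then $X^{\e_n,\delta_n}$ converges in law to the canonical
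solution of $\di X=\sqrt{a_*(X)}\circ\di\widetilde B$, where $\widetilde B$ is a scalar Brownian motion.
\end{thm}

For example, let $s$ be bounded and measurable and let $\kappa>0$. Then the Wong--Zakai theorem for
$\di X=s(X)\circ\di B^1+\kappa\,\di B^2$ holds in this sense exactly when $s$ agrees almost everywhere with a locally
Riemann integrable function. If $s$ is the indicator of a Cantor set of positive measure, the limit in part 2 is slowed down on that set.
The half-space condition cannot simply be omitted: for $\sigma(x)=\sign x$ the approximations never cross the zeros of $\sigma^\delta$.

\section{An invariance principle for reversible flows}\label{s:ip}

Let $(\xi_k)_{k\in\bZ}$ be a stationary Markov chain on a standard Borel space, with marginal law $\pi$ and
transition operator $P$. We also write $\pi$ for the operator $u\mapsto\int u\,\di\pi$, and we assume that
\begin{equation}\label{e:mix}
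\lim_{r\to\infty}\|P^r-\pi\|_{L^p(\pi)\to L^{p'}(\pi)}=0\qquad\text{for all }1<p\le p'<\infty.
\end{equation}
The decay is then geometric, and by duality the reversed chain also satisfies \eqref{e:mix}. The condition holds for
independent sequences and their sliding windows, and for irreducible aperiodic finite chains. It holds for the
Ornstein--Uhlenbeck process by its spectral gap and the hypercontractivity theorem of \cite{Ne73}.

Let $\e_n\to0$, and let
\[
f_{n,k}(x)=x+\e_ng_n(x,\xi_k),\qquad X^n_t(x)=f_{n,t}\circ\dots\circ f_{n,1}(x).
\]
Here the $f_{n,k}$ are increasing homeomorphisms of $\bR$, and the $g_n$ are jointly measurable and periodic in $x$ with a common
period $\Lambda$. In applications, periodicity is achieved by localization. We make three assumptions.
\begin{enumerate}
\item[(H1)] $|g_n(x,\xi)|\le D(\xi)$ with $D\in\bigcap_{p<\infty}L^p(\pi)$, and $g_n\to g$ in $L^1(\di x\otimes\pi)$ over a period.
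\item[(H2)] \emph{Reversibility.} The sequences $(f_{n,k})_{k\in\bZ}$ and $(f^{-1}_{n,-k})_{k\in\bZ}$ have the same law.
\item[(H3)] \emph{No barriers.} For every $\delta>0$ there are $t_0$ and $p_0>0$ with the following property. For all large $n$ and
every $x$ there is $t\le t_0$ such that
\[
\P\big(\xi_0\in A,\ \xi_t\in A',\ \pm(X^n_t(x)-x)>\e_n\big)\ge p_0
\]
for both signs and all sets $A$, $A'$ with $\pi(A),\pi(A')\ge\delta$.
\end{enumerate}

By the formula for the integral of an inverse function,
$|\int_J(f_{n,1}(x)+f_{n,1}^{-1}(x)-2x)\,\di x|\le C\e_n^2D(\xi_1)^2$ for every bounded interval $J$.
Hence (H1) and (H2) imply that $\pi g(x,\cdot)=0$ for almost every $x$. For such $x$ put $S^x_t=\sum_{k=1}^tg(x,\xi_k)$.

To keep track of the driving noise, let $W_t=\sum_{k=1}^tw(\xi_k)$, where $w$ is $\bR^m$-valued with all moments finite,
$Pw=0$ and $\pi(ww^\top)=I$. The case $m=0$ is allowed. With $u=\sum_{k\ge0}P^kg(x,\cdot)$ we have the usual martingale decomposition
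\[
S^x_t=\sum_{k=1}^t\big(u(\xi_k)-Pu(\xi_{k-1})\big)+Pu(\xi_0)-Pu(\xi_t).
\]
Burkholder's inequality, the martingale central limit theorem and the ergodic theorem show that there are bounded functions $a$ and
$\gamma$, with $|\gamma|^2\le a$, such that
\begin{equation}\label{e:clt}
\begin{gathered}
\|S^x_t\|_p\le C_p\sqrt t,\qquad t^{-1/2}S_t^x\Rightarrow \mathcal N(0,a(x)),\\
t^{-1}\E[(S^x_t)^2\,|\,\xi_0]\to a(x),\qquad t^{-1}\E[S^x_tW_t\,|\,\xi_0]\to\gamma(x)\quad\text{in }L^2.
\end{gathered}
\end{equation}

\begin{thm}\label{t:ip}
Assume \eqref{e:mix} and \textup{(H1)--(H3)}. Then $a$ is essentially bounded away from zero. Put $G_a(x)=\int_0^xa(z)^{-1/2}\,\di z$.
For every sequence $x_n\to x_0$,
\[
\big(X^n_{s/\e_n^2}(x_n),\ \e_nW_{s/\e_n^2}\big)_{s\ge0}\Rightarrow(X,B),
\]
where $(G_a(X),B)$ is the pair from Lemma~\ref{l:pair} with $r\circ G_a=\gamma/\sqrt a$ and $X_0=x_0$. In particular, $X$ is the
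canonical solution of $\di X=\sqrt{a(X)}\circ\di\widetilde B$.
\end{thm}

Thus the limit is determined by the displacements to the first order in $\e_n$ alone. As an application we obtain a version of
Khasminskii's theorem without derivatives.

\begin{cor}\label{c:kh}
Let $\zeta$ be a stationary c\`adl\`ag Markov process on a Polish space whose semigroup satisfies \eqref{e:mix}. Let $v(x,z)$ be bounded, measurable,
and continuous in $x$. Assume that $(v(\cdot,\zeta_s))_s$ and $(-v(\cdot,\zeta_{-s}))_s$ have the same law, and that
\[
a(x)=2\int_0^\infty\E\,v(x,\zeta_0)v(x,\zeta_s)\,\di s>0\qquad\text{for all }x.
\]
Let $v^\delta$ be the mollification of $v$ in $x$. Then, as $(\e,\delta)\to(0,0)$, the solutions of
$\dot X_t=\e^{-1}v^\delta(X_t,\zeta_{t/\e^2})$ started at $x_0$ converge in law to the canonical solution of $\di X=\sqrt{a(X)}\circ\di\widetilde B$.
\end{cor}

\begin{proof}
By stopping, we may replace $v^\delta$ by its periodic extension obtained by reflection at the ends of a large interval.
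Let $\xi_k$ be the path of $\zeta$ on $[k-1,k]$, and let $f_{n,k}$ be the flow over the corresponding time interval.
Then (H1) and (H2) hold with $g(x,\xi_k)=\int_{k-1}^kv(x,\zeta_s)\,\di s$. Moreover,
\begin{equation}\label{e:cc}
\e_n^{-1}(X^n_t(x_n)-x_n)\to S_t^x\quad\text{a.s.\ whenever }x_n\to x.
\end{equation}
To check (H3) with a given $\delta$, fix $x$ and choose $r$ with $\|P^r-\pi\|_{L^2\to L^2}\le\delta^2/24$. By \eqref{e:clt}, for large $t$ each of the events
$\pm(S^x_{t-r}-S^x_r)>2+2r\sup|v|$ has probability at least $1/3$. Hence
$\P(\xi_0\in A,\xi_t\in A',\pm S^x_t>2)\ge\delta^2/4$. By \eqref{e:cc}, the bound in (H3) holds with $p_0=\delta^2/8$ on a neighbourhood
of $x$ for all large $n$. Finitely many such neighbourhoods cover a period.
\end{proof}

\section{On the role of reversibility and dimension}\label{s:role}

Let us first explain informally why the Stratonovich rule appears. The scale density $s'$, the speed density $\mathsf m$ and the local
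variance $a$ of a diffusion on the line satisfy $s'\,\mathsf m\,a=\mathrm{const}$. Inverting a monotone flow exchanges scale and speed.
Reversibility therefore makes $s'$ and $\mathsf m$ proportional, so that both are multiples of $a^{-1/2}$, and the generator is
$\frac12(\sqrt a\,\frac{\di}{\di x})^2$. The same reasoning excludes the skew solutions of \eqref{e:hdp}. The speed density of
a $\theta$-skew Brownian motion is proportional to $1+\theta\sign x$, and its scale density to the reciprocal. They are proportional to each other only for $\theta=0$.

For smooth $\sigma$, reversibility is not needed, and one may replace $B^\e$ by the interpolation of any centred random walk with
bounded steps and identity covariance. For irregular $\sigma$ this is false.

\begin{prp}
For every $\lambda\in(0,1/2)$ there are a bounded $\lambda$-H\"older function $\sigma\colon\bR\to\bR^2$ with $\inf|\sigma|>0$, bounded
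i.i.d.\ centred vectors $\zeta_k$ with identity covariance, and a sequence $\e_n\to0$, such that the solutions of
\[
\dot X^n_t=\e_n^{-1}\sigma(X^n_t)\cdot\zeta_{\lceil t/\e_n^2\rceil},\qquad X^n_0=0,
\]
satisfy $\sup_{t\le T}X^n_t\to0$ in probability for every $T$.
\end{prp}

\begin{proof}
Let $\zeta_k$ be uniform on three vectors $z_1,z_2,z_3$ of length $\sqrt2$ with sum zero. Choose an integer $K$ with $K\lambda\ge1$ and
$K(1-2\lambda)>1$. Put $\e_n=2^{-Kn}$, $J_n=[2^{-n},2^{1-n}]$ and
\[
\psi(x)=\sum_{n\ge1}\e_n^\lambda\sin(2\pi x/\e_n)\,\bI_{J_n}(x).
\]
This function is $\lambda$-H\"older and $|\psi|\le1/2$. Define $\sigma$ by $z_1\cdot\sigma=(1+\psi)^{-1}$ and $z_2\cdot\sigma=(1-\psi)^{-1}$.
Then $z_3\cdot\sigma=-2(1-\psi^2)^{-1}$. None of the three fields vanishes, so the solution is unique, and each step has length at most $3\e_n$.

Write $\e=\e_n$ and $\delta=\e^\lambda$, and consider a step inside $J_n$. It follows one of the three fields for time $\e$.
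The first two fields move a point by exactly $\e$. The third needs time $\e(1-\delta^2/2)$ to move it by $-2\e$, so its full step is at most
$-(2+\delta^2)\e$. In units of $\e$, the steps are thus dominated by independent variables $V$ which are uniform on the list $1,1,-2-\delta^2$.
They satisfy $\E\,\ex^{\kappa\delta^2V}\le1$ for an absolute constant $\kappa>0$.

For large $n$, a crossing of $J_n$ requires a run of such steps with total displacement at least $2^{-n-1}$. By the maximal inequality and a union bound over the
start of the run, a crossing before time $T$ has probability at most
\[
(1+T\e^{-2})\exp\big(-\kappa\delta^22^{-n-1}/\e\big)=(1+T2^{2Kn})\exp\big(-\tfrac\kappa2\,2^{n(K(1-2\lambda)-1)}\big)\to0.\qedhere
\]
\end{proof}

Theorem~\ref{t:wz} also has no direct analogue in the plane. The smooth fields
\[
V_1=(1,0),\qquad V_2=\big(\delta\sin(x_1/\delta^3),\ 1+\delta\cos(x_1/\delta^3)\big)
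\]
converge uniformly to the coordinate fields as $\delta\to0$. However, the second coordinate of the solution of
$\di X=V_1(X)\circ\di B^1+V_2(X)\circ\di B^2$ has It\^o drift $-(2\delta)^{-1}\sin^2(X^1/\delta^3)$, and it escapes to $-\infty$.

\section{Proof of Theorem~\ref{t:ip}}\label{s:pip}

It suffices to show that every subsequence has a further subsequence with the stated limit, so we pass to subsequences freely.
We usually omit the index $n$, and we measure distances in units of $\e=\e_n$. Put
\[
L=\Lambda/\e,\qquad\phi_ky=\e^{-1}f_{n,k}(\e y),\qquad\Phi_t=\phi_t\circ\dots\circ\phi_1,\qquad R_t=\sum_{k=1}^tD(\xi_k).
\]
Then $|\Phi_t^{\pm1}y-y|\le R_t$, and $\Phi_t^{-1}$ has the same law as $\Phi_t$ by (H2). Let $\rF_k=\sigma(\xi_j,\ j\le k)$.

\subsection{Forward and backward stationary measures}

\begin{lem}\label{l:nu}
There are random $L$-periodic measures $\nu_k^-$, $\nu_k^+$ on $\bR$, stationary jointly with $(\xi_k)$ and with the same
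deterministic finite mass per period, such that
\begin{enumerate}
\item[\textup{1.}] $\nu_k^-$ is a function of $(\xi_j)_{j\le k}$, $\nu_k^+$ is a function of $(\xi_j)_{j>k}$, and $(\phi_k)_*\nu^\pm_{k-1}=\nu^\pm_k$;
\item[\textup{2.}] $\E\nu_k^-=\E\nu_k^+=:\mu$, and $\sup_y\mu(y,y+1]=1$;
\item[\textup{3.}] $\E\,\nu_t^\pm(z,\Phi_tz]=\E\,\nu_0^\pm(\Phi_t^{-1}z,z]=0$ for all $z$ and $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the random measures of mass $L$ on the circle $\bR/L\bZ$ which are functions of $(\phi_j)_{j\le0}$. They form a weak$^*$ compact
convex subset of the dual of $L^1(\sigma(\phi_j,j\le0);C(\bR/L\bZ))$. Shifting such a measure one step into the past and pushing it forward by
$\phi_0$ is a continuous affine map of this set into itself. The Krylov--Bogolyubov argument gives a fixed point, cf.\
\cite[Chapter 1]{Ar98}. That is, there is a measurable $\Psi$ with
\[
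\Psi(\phi_0,\phi_{-1},\dots)=(\phi_0)_*\Psi(\phi_{-1},\phi_{-2},\dots)\quad\text{a.s.}
\]
Put $\nu_k^-=\Psi(\phi_k,\phi_{k-1},\dots)$ and $\nu_k^+=\Psi(\phi_{k+1}^{-1},\phi_{k+2}^{-1},\dots)$. By (H2), the two argument sequences have the same law.
This gives assertion 1 and the equality of the means.

For either sign, $\nu_0(\Phi_t^{-1}z,z]=\nu_t(z,\Phi_tz]=\sum_{k=1}^t\nu_k(z,\phi_kz]$. The expectation is therefore $tj$ for some number $j$.
Since $|\nu_k(y,z]-(z-y)|\le L$, we have
\[
|tj-\E(\Phi_tz-z)|\le L,\qquad|tj+\E(\Phi_t^{-1}z-z)|\le L.
\]
The two expectations coincide, so $|tj|\le L$ for all $t$, and $j=0$. Finally, we multiply all the measures by one constant to normalize $\mu$.
\end{proof}

Let $\mu_k^\pm=\E[\nu_k^\pm\,|\,\xi_k]$. By the Markov property, $\mu_k^+=\E[\nu^+_k\,|\,\rF_k]$ and $\mu_k^-=\E[\nu_k^-\,|\,\xi_j,\ j\ge k]$.
Consequently, for every bounded interval $I$,
\begin{equation}\label{e:inv}
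\mu_0^+(I)=\E[\mu_r^+(\Phi_rI)\,|\,\xi_0],\qquad\mu_r^-(I)=\E[\mu_0^-(\Phi_r^{-1}I)\,|\,\xi_r].
\end{equation}

\begin{lem}\label{l:mom}
Let $2\le p<\infty$. For all $y,z\in\bR$ and every random variable $U\ge0$,
\begin{align}
\|\mu_k^\pm[y-U,y+U]\|_p&\le C_p\|1+U\|_{4p},\label{e:m1}\\
\|\mu_k^\pm(y,z]-\mu(y,z]\|_p&\le C_p.\label{e:m2}
\end{align}
\end{lem}

\begin{proof}
We treat $\mu^+$. For $\mu^-$ one uses the reversed chain and the second identity in \eqref{e:inv}.
Let $M_p=\sup_y\|\mu_0^+(y,y+1]\|_p$. This is finite by periodicity, and $M_1=1$. For $I=(y,y+1]$, identity \eqref{e:inv} and H\"older's inequality give
\[
\mu_0^+(I)\le\sum_{j\in\bZ}\E\big[\mu_r^+(I+j)^{3/2}\,\big|\,\xi_0\big]^{2/3}\,\P(R_r\ge|j|-1\,|\,\xi_0)^{1/3}.
\]
Choose $r$ such that $P^r\colon L^{4/3}\to L^{4p/3}$ is bounded. Estimating both factors in $L^{2p}$, we get
\[
M_p\le C_pM_2\sum_j\P(R_r\ge|j|-1)^{1/(2p)}\le C_pM_2 .
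\]
Together with $M_2\le M_1^{1/3}M_4^{2/3}$ this yields $M_2\le C$, and hence $M_p\le C_p$.

Put $V=1+U$. A dyadic decomposition bounds the left-hand side of \eqref{e:m1} by
\[
C_p\sum_{j\ge0}2^j\,\P(V\ge2^j)^{1/(2p)}\le C_p\sum_{j\ge0}2^j\min\big(1,4^{-j}\|V\|_{4p}^2\big)\le C_p\|V\|_{4p}.
\]
Next let $I=(y,z]$ and write $\mu_0^+(I)=u(\xi_0)$. By \eqref{e:inv},
$(u-Pu)(\xi_0)=\E[\mu_1^+(\phi_1I)-\mu_1^+(I)\,|\,\xi_0]$. Applying \eqref{e:m1} with $U=D(\xi_1)$ at both ends of $I$, we get
$\|u-Pu\|_p\le C_p$. By \eqref{e:mix}, $\|u-\pi u\|_p\le C_p\|u-Pu\|_p$, which proves \eqref{e:m2}.
\end{proof}

We now construct a harmonic coordinate. Define $\jmath(\xi_0)=\E[\mu_1^+(0,\phi_10]\,|\,\xi_0]$. Then $\pi\jmath=0$ by Lemma~\ref{l:nu}, and
$\|\jmath\|_p\le C_p$ by \eqref{e:m1}. Put
\[
H(y)=\mu(0,y],\qquad h_k(y)=\mu_k^+(0,y]+\sum_{i\ge0}P^i\jmath\,(\xi_k).
\]
The function $h_k$ is non-decreasing and depends on $\xi_k$ only. By \eqref{e:inv} and \eqref{e:m2},
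\begin{equation}\label{e:h}
\E[h_{k+1}(\phi_{k+1}y)\,|\,\rF_k]=h_k(y),\qquad\E h_k(y)=H(y),\qquad\|h_k(y)-H(y)\|_p\le C_p.
\end{equation}
By right continuity, the first identity holds for all $y$ simultaneously. The difference $h_k-H$ is periodic, and $H(y+1)-H(y)\le1$.
Hence monotonicity and a union bound over $O(\e^{-3})$ lattice points $(k,y)$, with $p=4$, give
\begin{equation}\label{e:unif}
\e\max_{0\le k\le T/\e^2}\ \sup_y|h_k(y)-H(y)|\to0\quad\text{in probability}.
\end{equation}

\subsection{The conservation law}

On $\Omega\times\bR$ consider the $\sigma$-finite measure $\Q(\di\omega,\di y)=\P(\di\omega)\,\nu_0^-(\omega,\di y)$, and write $\Q[\,\cdot\,]$ for the integral. Put
\[
Y_k=\Phi_ky,\qquad N_k=h_k(Y_k),\qquad\rG_k=\rF_k\vee\sigma(Y_0).
\]
Under $\Q$, the sequence $(Y_k,\xi_k)_{k\ge0}$ is stationary by Lemma~\ref{l:nu}, and $N$ is a martingale by \eqref{e:h}. When integrating a function of
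$Y_0$ and $(\xi_k)_{k\ge0}$, we may replace $\nu_0^-$ by $\mu_0^-$. In particular, Lemma~\ref{l:mom} gives
\begin{equation}\label{e:Nmom}
\Q\big[|N_0-H(z)|^p+|N_1-H(z)|^p\,;\ z<Y_0\le z+1\big]\le C_p.
\end{equation}
The next lemma is an exact counterpart of the relation $s'\,\mathsf m\,a=\mathrm{const}$.

\begin{lem}\label{l:cons}
There is a number $c_n$ such that for all $z,\ell\in\bR$ and all integers $t\ge1$,
\begin{align}
c_nt&=\Q\big[(N_t-\ell)(\bI_{Y_t>z}-\bI_{Y_0>z})\big]\label{e:c1}\\
&=\Q\big[(N_t-\ell)(\bI_{N_t>\ell}-\bI_{N_0>\ell})\big].\label{e:c2}
\end{align}
\end{lem}

\begin{proof}
Let $u_k$ and $u_k'$ be two sequences, each of the form $\bI_{Y_k>z}$ or $\bI_{N_k>\ell}$, and put $v_k=u_k-u_k'$.
For fixed $n$, the function $h_k$ differs from a fixed strictly increasing linear function by at most a random constant with all moments finite.
Hence $v_k$ and $u_k-u_{k-1}$ vanish unless $Y_0$ lies in a random interval whose endpoints have all moments finite. This makes all the following integrals
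absolutely convergent.

Stationarity and the martingale property give
\[
\Q[N_tv_t]=\Q[N_0v_0]=\Q[N_tv_0],\qquad\Q[v_t]=\Q[v_0].
\]
Thus neither $\Q[u_t-u_0]$ nor $\Q[N_t(u_t-u_0)]$ depends on the choice of $u$. The first equals $\E\nu_0^-(\Phi_t^{-1}z,z]=0$. The second equals
\[
\sum_{k=1}^t\Q[N_k(u_k-u_{k-1})]=t\,\Q[N_1(u_1-u_0)].\qedhere
\]
\end{proof}

\begin{lem}\label{l:c}
For all large $n$ we have $C^{-1}\le c_n\le C$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{e:c1} with $t=1$ and $\ell=H(z)$, together with \eqref{e:m1} and \eqref{e:h}.

For the lower bound choose $I=(z,z+1]$ with $\mu(I)\ge1/2$. By \eqref{e:Nmom} there are a level $\ell$ and a constant $\kappa>0$, the latter independent of $n$, such that
$\Q(Y_0\in I,\ |N_0-\ell|<1/16)\ge2\kappa$. Let $A$ be the set of values of $\xi_0$ for which
\[
\mu_0^-\{y\in I\colon|h_0(y)-\ell|<1/16\}\ge\kappa.
\]
Since $\|\mu_0^\pm(I)\|_2\le C$, the Cauchy--Schwarz inequality gives $\pi(A)\ge\delta$ and $\P(\mu_t^+(I)\ge1/4)\ge2\delta$, with $\delta>0$ independent of $n$ and $t$.
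As $\mu_t^+(I)=h_t(z+1)-h_t(z)$, one of the inequalities
\[
h_t(z+1)\ge\ell+1/8,\qquad h_t(z)\le\ell-1/8
\]
holds for $\xi_t$ in a set $A'$ with $\pi(A')\ge\delta$. This set does not depend on $t$.

In the first case, (H3) provides $t\le t_0$ for which the event $\{\xi_0\in A,\ \xi_t\in A',\ \Phi_tz>z+1\}$ has probability at least $p_0$.
On this event we have $N_0<\ell+1/16$ and $N_t\ge\ell+1/8$ for a set of starting points of $\mu_0^-$-measure at least $\kappa$.
The integrand in \eqref{e:c2} is non-negative. Using \eqref{e:c2} at the level $\ell+1/16$, we get $c_nt_0\ge p_0\kappa/16$.
In the second case we use the event $\Phi_t(z+1)<z$ and the level $\ell-1/16$.
\end{proof}

From now on we assume that $c_n\to c\in(0,\infty)$.

\subsection{Identification of the stationary measure}

For fixed $y$, we have $g_n(x+\e y,\xi)\to g(x,\xi)$ in $L^1(\di x\otimes\pi)$, by (H1) and the continuity of translations. The function
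$y\mapsto y+g_n(x+\e y,\xi)$ is increasing. Therefore the convergence holds locally uniformly in $y$, in measure with respect to $(x,\xi)$. It follows that for fixed $t$
\[
\Delta_{n,t}(x)=\sup_{|y-x/\e|\le t}|\Phi_ty-y-S_t^x|
\]
tends to zero in the measure $\di x\otimes\P$ over a period. Since $\Delta_{n,t}\le2R_t$, we get $\int_0^\Lambda\|\Delta_{n,t}(x)\|_{16}\,\di x\to0$.
We can thus choose integers $t=t_n\to\infty$ with $\e t\to0$, and a subsequence, such that
\begin{equation}\label{e:freeze}
\|\Delta_{n,t}(x)\|_{16}\to0\quad\text{for almost every }x.
\end{equation}
For the rest of this section $t$ stands for $t_n$.

\begin{lem}\label{l:dens}
For almost every $x$ we have $a(x)\ge2c$ and, locally uniformly in $y$,
\[
t^{-1/2}\big(H(x/\e+y\sqrt t)-H(x/\e)\big)\to d(x)\,y,\qquad d(x)=\sqrt{2c/a(x)}.
\]
\end{lem}

\begin{proof}
Fix $x$ satisfying \eqref{e:clt} and \eqref{e:freeze}, and put $z=x/\e$. Since $|H(y)-H(y')|\le1+|y-y'|$, every subsequence of the functions on the left
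has a further subsequence which converges locally uniformly to a non-decreasing $1$-Lipschitz function $\bar H$ with $\bar H(0)=0$. We identify $\bar H$.

By \eqref{e:m2} and \eqref{e:h}, the monotone functions
\begin{equation}\label{e:resc}
y\mapsto t^{-1/2}\big(h_t(z+y\sqrt t)-H(z)\big),\qquad y\mapsto t^{-1/2}\mu_0^-(z,z+y\sqrt t]
\end{equation}
also converge to $\bar H$, locally uniformly in probability. By \eqref{e:freeze}, the maps $y\mapsto t^{-1/2}(\Phi_t(z+y\sqrt t)-z)$ converge in law to the
translation by a variable $S\sim\mathcal N(0,a(x))$. Moreover, $\|\Phi_t^{-1}z-z\|_{16}=\|\Phi_tz-z\|_{16}\le C\sqrt t$.

Identity \eqref{e:c1} with $\ell=H(z)$ reads
\[
c_n=\E\Big[\frac1t\int_{(\Phi_t^{-1}z,z]}\big(h_t(\Phi_ty)-H(z)\big)\,\mu_0^-(\di y)\Big].
\]
The variable in brackets is at most
\[
t^{-1}\,|\mu_0^-(\Phi_t^{-1}z,z]|\cdot\big(|h_t(z)-H(z)|+|\mu_t^+(z,\Phi_tz]|\big)
\]
in absolute value, and this is bounded in $L^2$ by \eqref{e:m1} with $p=4$. We may therefore pass to the limit and obtain
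\begin{equation}\label{e:area}
c=\E\int_{-S}^0\bar H(y+S)\,\di\bar H(y).
\end{equation}
As $c>0$, this shows that $a(x)>0$.

By \eqref{e:h} we also have $H(z+y\sqrt t)=\E\,h_t(\Phi_t(z+y\sqrt t))$. After centring and rescaling, the variables are again uniformly integrable by \eqref{e:m1} and \eqref{e:freeze}.
Hence $\bar H(y)=\E\bar H(y+S)$ for all $y$. By iteration, the bounded function $\bar H'$ equals its convolution with Gaussian densities of arbitrarily large variance.
It is therefore a constant $d\in[0,1]$. Now \eqref{e:area} becomes $c=d^2a(x)/2$.
\end{proof}

Take $y=1$ in Lemma~\ref{l:dens} and integrate in $x$. By bounded convergence and $\e\sqrt t\to0$, we get
\begin{equation}\label{e:macro}
\e H(x/\e)\to\int_0^xd(z)\,\di z=\sqrt{2c}\,G_a(x)\quad\text{locally uniformly}.
\end{equation}

\subsection{Convergence of the trajectories}

1. \emph{Conditional covariances.} Let $\Q^\circ$ be the restriction of $\e\Q$ to $\{0<Y_0\le L\}$. Its mass is bounded, and it makes
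$(Y_k\bmod L,\xi_k)$ stationary. Thus $N$ has stationary increments under $\Q^\circ$. By \eqref{e:Nmom} and Burkholder's inequality,
\begin{equation}\label{e:burk}
\Q^\circ[(N_{j+k}-N_j)^4]\le Ck^2.
\end{equation}
Put $I_x=(x/\e,x/\e+1]$. For a variable $V$ which is $L$-periodic in $Y_0$, we have $\Q^\circ[V]=\int_0^\Lambda\Q[V;Y_0\in I_x]\,\di x$. Consider
\[
r_n(x)=t^{-1}\Q\big[(N_t-N_0-d(x)S_t^x)^2\,;\ Y_0\in I_x\big].
\]
For almost every $x$, the variable $t^{-1/2}\sup_{y\in I_x}|h_t(\Phi_ty)-h_0(y)-d(x)S^x_t|$ tends to zero in probability, by \eqref{e:freeze} and the convergence of
\eqref{e:resc} to $d(x)y$. It is bounded in $L^4$ by \eqref{e:m1}. As $\mu_0^-(I_x)$ has bounded moments, $r_n(x)\to0$.
By \eqref{e:burk}, \eqref{e:clt} and $\Q(Y_0\in I_x)\le1$, the functions $r_n$ are bounded in $L^2[0,\Lambda]$. Therefore $\int_0^\Lambda r_n(x)\,\di x\to0$.

Combining this with \eqref{e:clt} and $d^2a=2c$, we obtain, for every continuous $\Lambda$-periodic $\chi\colon\bR\to\bR^m$,
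\begin{equation}\label{e:cov}
\begin{aligned}
\lim_{n\to\infty}\Q^\circ\Big[\big|t^{-1}\Q[(N_t-N_0)^2\,|\,\rG_0]-2c\big|\Big]&=0,\\
\limsup_{n\to\infty}\Q^\circ\Big[\big|t^{-1}\Q[(N_t-N_0)W_t\,|\,\rG_0]-\chi(\e Y_0)\big|\Big]&\le\int_0^\Lambda|\chi(x)-d(x)\gamma(x)|\,\di x.
\end{aligned}
\end{equation}

2. \emph{Random starting points.} Let $J=(x_0+\delta,x_0+2\delta]$ and $\Q_J=\Q(\,\cdot\,|\,\e Y_0\in J)$. By \eqref{e:macro}, we have $\Q_J\le C_J\Q^\circ$ on non-negative periodic variables.
The law of $(\xi_k)_{k\ge0}$ under $\Q_J$ has density $\mu_0^-(J/\e)/\mu(J/\e)$ with respect to its law under $\P$. This density tends to $1$ in $L^2$, by
\eqref{e:m2} and \eqref{e:macro}.

By \eqref{e:burk}, \eqref{e:unif} and \eqref{e:macro}, the processes $\e(Y,N,W)_{s/\e^2}$ are tight under $\Q_J$, and each limit has the form
$(X,\sqrt{2c}\,G_a(X),B)$. The last two components are martingales in the joint filtration, and $B$ is a standard Brownian motion by the martingale central limit theorem.
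By stationarity and \eqref{e:macro}, the law of $X_s\bmod\Lambda$ has a density bounded by $C_J$.

Divide time into blocks of length $t$. By stationarity, \eqref{e:cov} applies to every block. Summing over the blocks and passing to the limit, we see that
$G_a(X_s)^2-s$ is a martingale. In the same way, for $s<s'$ and every continuous functional $\Xi$ of $(X,B)|_{[0,s]}$ with $|\Xi|\le1$,
\[
\Big|\E\,\Xi\Big(\sqrt{2c}\,\big(G_a(X_{s'})B_{s'}-G_a(X_s)B_s\big)-\int_s^{s'}\chi(X_u)\,\di u\Big)\Big|\le C_J(s'-s)\|\chi-d\gamma\|_{L^1[0,\Lambda]}.
\]
Let $\chi\to d\gamma$ in $L^1$ and use the density bound. This gives $[G_a(X),B]_s=\int_0^s(\gamma/\sqrt a)(X_u)\,\di u$. Hence the limit is the one described in the theorem, except that
$X_0$ has a density proportional to $d\,\bI_J$.

3. \emph{Fixed starting points.} For large $n$, the point $x_n$ lies to the left of $J$. By monotonicity and \eqref{e:h},
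\[
M_k=\e\big(N_k-h_k(\Phi_k(x_n/\e))\big)
\]
is a non-negative $\Q_J$-martingale. Since $M_0\le\e\mu_0^+(x_n/\e,(x_0+2\delta)/\e]$, its mean is at most $2\delta+o(1)$.
Thus $\Q_J(\sup_kM_k>\sqrt\delta)\le2\sqrt\delta+o(1)$. In view of \eqref{e:unif} and \eqref{e:macro},
\[
\limsup_{n\to\infty}\Q_J\Big(\sqrt{2c}\max_{k\le T/\e^2}\big|G_a(\e Y_k)-G_a(X_k^n(x_n))\big|>2\sqrt\delta\Big)\le2\sqrt\delta .
\]
The total variation distance between the laws of $(X^n(x_n),W)$ under $\Q_J$ and under $\P$ tends to zero. It remains to let $\delta\to0$ and to use step 2 and the continuity
assertion of Lemma~\ref{l:pair}.\qed

\section{Proof of Theorem~\ref{t:wz}}\label{s:pwz}

In cases (a) and (b) let $\xi_k=(W_{k-s}-W_k)_{0\le s\le R+1}$. In case (c) let $\xi_k=(\eta_{k-1+s})_{0\le s\le1}$. These are stationary Markov chains satisfying \eqref{e:mix},
and their laws do not depend on $\e$. The state $\xi_k$ determines $\eta$ and the increments of $W$ on $[k-1,k)$. We take $w(\xi_k)=W_k-W_{k-1}$.

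\begin{lem}\label{l:check}
Let $v_n\colon\bR\to\bR^m$ be Lipschitz, uniformly bounded and $\Lambda$-periodic. Assume that every point has a neighbourhood $U$ and a vector $q$ such that
$q\cdot v_n\ge1$ on $U$ for all large $n$. Let $f_{n,k}$ be the flow of $\dot x=v_n(x)\cdot\dot B^{\e_n}$ over $[(k-1)\e_n^2,k\e_n^2]$. Then the bound in \textup{(H1)} holds,
and so do \textup{(H2)} and \textup{(H3)}.
\end{lem}

\begin{proof}
One can take $D(\xi_k)=C\int_{k-1}^k|\eta_s|\,\di s$. Replacing $\eta_s$ by $-\eta_{-s}$ turns $f_{n,k}$ into $f_{n,1-k}^{-1}$. Together with stationarity, this gives (H2).

For (H3), cover a period by finitely many of the sets $U$, and consider one pair $(U,q)$. On $U$ the values of $v_n$ lie in
$V=\{u\colon|u|\le C,\ q\cdot u\ge1\}$. Fix $t\ge R+2$ in cases (a) and (b), and $t\ge2$ in case (c), so large that $\P(\xi_0\in A,\xi_t\in A')\ge\delta^2/2$ whenever $\pi(A),\pi(A')\ge\delta$. Put
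\[
\Omega_K=\Big\{\int_0^t\min_{u\in V}u\cdot\eta_s\,\di s>1,\ \int_0^t|\eta_s|\,\di s\le K\Big\}.
\]
There is a function $\chi\ge0$ with $\int_0^t\chi>0$ such that each shift $\eta\mapsto\eta+\lambda\chi q$ comes from a Cameron--Martin shift of $W$ which leaves $\xi_0$ and $\xi_t$ unchanged.
In (a) and (b) one adds $\lambda q\bI_{[0,1]}$ to $\dot W$. In (c) one takes $\chi\in C_c^\infty(0,1)$ and adds $\lambda q(\chi'+\chi)$.
Every path is carried into $\bigcup_K\Omega_K$ when the integer $\lambda$ is large enough. By the Cameron--Martin theorem, $\P(\bigcup_K\Omega_K\,|\,\xi_0,\xi_t)>0$ a.s.

Choose $K$ and $p_1>0$ such that $\P(\Omega_K\,|\,\xi_0,\xi_t)\ge p_1$ outside an event of probability $\delta^2/4$. Then
$\P(\Omega_K,\ \xi_0\in A,\ \xi_t\in A')\ge p_1\delta^2/4$. On $\Omega_K$ a trajectory moves by at most $CK\e_n$. For large $n$ it therefore stays in a set $U$ of the cover determined by its starting point.
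For the corresponding $q$, its displacement on $\Omega_K$ exceeds $\e_n$. The opposite sign is treated by replacing $\eta$ by $-\eta$.
\end{proof}

1. \emph{Reduction.} The process $Y^n=G_n(X^n)$ solves an equation of the form \eqref{e:oden} with coefficients $e_n\circ G_n^{-1}$ and $\beta_n\circ G_n^{-1}$.
By (A2), $G_n^{-1}\to G^{-1}$ locally uniformly on $G(\bR)$, and $G$ maps null sets to null sets. Thus (A1) and (A3) are preserved. We keep the names $e_n$, $\beta_n$, $e$, $\beta$ for the
transformed coefficients.

Restrict them to a large compact subinterval of $G(\bR)$ and extend them periodically by reflection at its ends. This again preserves (A1) and (A3).
Since $X$ does not explode, it suffices to treat the periodic equation
\begin{equation}\label{e:Yn}
\dot Y^n=e_n(Y^n)\cdot\dot B^{\e_n}+\beta_n(Y^n),\qquad Y_0^n=G_n(x_0).
\end{equation}
We may also assume that $Y^n$ is its minimal or its maximal solution. Indeed, if both converge in law to the same limit, then their difference, being non-negative, tends to zero in u.c.p.
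These two solutions are non-anticipating functionals of $\eta$.

Choose smooth periodic $v_n$ with $|v_n-e_n|\le\e_n^2$. Since $\e_n^2\dot B^{\e_n}\to0$ in u.c.p., replacing $e_n$ by $v_n$ changes the right-hand side of \eqref{e:Yn} by a term which tends to zero in u.c.p.
By (A1) and compactness, there are $r_0>0$ and a finite set of rational vectors such that, on each interval of length $r_0$, one of them satisfies
\begin{equation}\label{e:q}
q\cdot v_n\ge1+|\beta_n|\quad\text{for all large }n.
\end{equation}
Fix a Borel set of full measure on which the convergence in (A3) holds, and call its points \emph{good}. By (A3), the restriction of $e$ to this set is continuous.

2. \emph{Comparison processes.} By Lemma~\ref{l:check} and (A3), Theorem~\ref{t:ip} applies to the equation $\dot Z=v_n(Z)\cdot\dot B^{\e_n}$, with
\[
g(y,\xi_k)=e(y)\cdot\int_{k-1}^k\eta_s\,\di s,\qquad a=1,\qquad\gamma=e.
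\]
Oscillations within single steps are negligible, since $D$ has all moments. So the solutions converge, jointly with $B$, to the solution of $\di Z=e(Z)\cdot\di B$.

Now replace $B_u$ by $B_u+q(u+\e_n)^+$. This adds to $\dot B^{\e_n}$ a deterministic function which tends to $q$ uniformly on $[0,\infty)$. Let $Z^{n,q,y}$ be the resulting solution started at $y$.
The Cameron--Martin densities are bounded in $L^2$ and converge to continuous functionals of $B$. Hence $(Z^{n,q,y},B)\Rightarrow(Z^{q,y},B)$, where
\begin{equation}\label{e:Z}
\di Z^{q,y}_u=e(Z^{q,y}_u)\cdot(\di B_u+q\,\di u),\qquad Z_0^{q,y}=y.
\end{equation}
The process $Z^{q,y}$ is a Brownian motion with a drift bounded by $|q|$. For $s\ge0$, the same construction can be started at the time $s_n=\e_n^2\lceil s/\e_n^2\rceil$.

Suppose that $y$ is interior to a compact interval $J$, and that for some $\kappa>0$
\begin{equation}\label{e:dom}
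q\cdot v_n\ge\beta_n+\kappa\quad\text{on $J$ for all large }n.
\end{equation}
With probability tending to one on bounded time intervals, $Z^{n,q,y}-Y^n$ has a positive left derivative whenever the two processes meet in $J$. Consequently,
\begin{equation}\label{e:comp}
\text{if }Y^n_{s_n}<y,\text{ then }Y^n_{s_n+u}\le Z^{n,q,y}_u\text{ until $Z^{n,q,y}$ reaches }\partial J.
\end{equation}
The corresponding lower bound holds if $q\cdot v_n\le\beta_n-\kappa$ on $J$.

3. \emph{Tightness.} Let $r<r_0/2$ divide the period. Apply both bounds with the vectors $\pm q$ from \eqref{e:q} and with $y\in r\bZ$. By periodicity, only finitely many comparison processes are involved.
For small $\tau$ we get, uniformly in $s$,
\[
\limsup_{n\to\infty}\P\Big(\sup_{u\le\tau}|Y^n_{s_n+u}-Y^n_{s_n}|>2r\Big)\le Cr^{-1}\ex^{-r^2/(8\tau)}.
\]
The right-hand side is $o(\tau)$, so $(Y^n)$ is tight. Let $(Y,B)$ be a limit point of $(Y^n,B)$, with natural filtration $(\mathscr H_s)$.

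Fix $s$ and pass to a joint limit with the comparison processes started at $s_n$, for all rational $q$ and $y$. Then \eqref{e:comp} and its lower counterpart hold almost surely in the limit.
Moreover, each pair $(Z^{q,y},B_{s+\cdot}-B_s)$ is independent of $\mathscr H_s$. Indeed, \eqref{e:mix} gives independence of $\mathscr H_{s'}$ for $s'<s$, and the paths are continuous.

4. \emph{Identification of the limit.} Let $\psi\in C_b^3(\bR\times\bR^m)$ be non-decreasing in its first variable, and put
\begin{align*}
\mathcal A\psi(y,w)&=\tfrac12\partial_y^2\psi+e(y)\cdot\nabla_w\partial_y\psi+\tfrac12\Delta_w\psi,\\
\mathcal D_\tau(s)&=\tau^{-1}\E[\psi(Y_{s+\tau},B_{s+\tau})-\psi(Y_s,B_s)\,|\,\mathscr H_s].
\end{align*}
Assume \eqref{e:dom}. On $\{Y_s<y\}$, step 3 and It\^o's formula for \eqref{e:Z} give
\begin{multline}\label{e:gen}
\E[\psi(Y_{s+\tau},B_{s+\tau})\,|\,\mathscr H_s]\le\psi(y,B_s)+2\sup|\psi|\cdot\P(Z^{q,y}\text{ reaches $\partial J$ by time }\tau)\\
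+\E\int_0^\tau(\mathcal A\psi+q\cdot e\,\partial_y\psi)(Z_u^{q,y},w+B_{s+u}-B_s)\,\di u\,\Big|_{w=B_s}.
\end{multline}
There is an analogous lower bound. We let $y\to Y_s$ through rational values. With the vectors from \eqref{e:q}, this gives $|\mathcal D_\tau(s)|\le C$, uniformly in $s$ and small $\tau$.

If $Y_s$ is good and the rational vector $q$ satisfies $q\cdot e(Y_s)>\beta(Y_s)$, then \eqref{e:dom} holds on some interval around $Y_s$ with rational endpoints. For $u>0$ the point $Z_u^{q,y}$ is almost surely good.
Thus \eqref{e:gen} yields
\[
\limsup_{\tau\to0}\mathcal D_\tau(s)\le(\mathcal A\psi+q\cdot e\,\partial_y\psi)(Y_s,B_s),
\]
where $\tau$ runs through a fixed sequence. Optimizing over $q$ and using the lower bound in the same way, we find that
\begin{equation}\label{e:D}
\mathcal D_\tau(s)\to(\mathcal A\psi+\beta\,\partial_y\psi)(Y_s,B_s)\quad\text{a.s.\ on }\{Y_s\text{ is good}\}.
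\end{equation}
Every smooth function with compact support is a difference of two functions $\psi$ as above. The bound on $\mathcal D_\tau$ and \eqref{e:D} therefore extend to such functions.

The bound shows that $\psi(Y_s,B_s)+Cs$ is a submartingale, so $Y$ is a continuous semimartingale. The lower comparison with \eqref{e:q} gives
$\P(Y_{s+\tau}-Y_s>\sqrt\tau\,|\,\mathscr H_s)\ge1/10$ for small $\tau$. By the law of large numbers for martingale differences,
$[Y]_{s'}-[Y]_s\ge(s'-s)/10$ for $s<s'$. The occupation time formula now shows that $Y$ spends zero time in every null set. In particular, $Y_s$ is almost surely good for almost every $s$.

For a bounded $\mathscr H_s$-measurable $\Xi$, dominated convergence yields
\begin{align*}
\E\,\Xi\big(\psi(Y_{s'},B_{s'})-\psi(Y_s,B_s)\big)&=\lim_{\tau\to0}\int_s^{s'}\E[\Xi\,\mathcal D_\tau(u)]\,\di u\\
&=\E\,\Xi\int_s^{s'}(\mathcal A\psi+\beta\,\partial_y\psi)(Y_u,B_u)\,\di u.
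\end{align*}
Hence $(Y,B)$ solves the martingale problem for $\mathcal A+\beta\,\partial_y$. The local martingale $Y-\int\beta(Y)\,\di s-\int e(Y)\cdot\di B$ has zero quadratic variation, which is \eqref{e:can}.
Uniqueness in law completes the proof of $(X^n,B)\Rightarrow(X,B)$.

Finally, let $X=F(B)$ with a measurable $F$. Approximating $F$ in probability by continuous maps, we get $(X^n,F(B))\Rightarrow(X,X)$. This is convergence in u.c.p.\qed

\section{Proof of Theorem~\ref{t:iff}}\label{s:piff}

We use the following consequence of compactness. For every open set $V\supset\cC(x)$, we have $e\in V$ almost everywhere on some neighbourhood of $x$.

Suppose first that $e$ is essentially continuous almost everywhere, and let $\delta_n\to0$. Locally $q\cdot\sigma^{\delta_n}\ge1$ for large $n$, and the $\sigma^{\delta_n}$ are uniformly bounded. This gives (A1).
Since $\sigma^{\delta_n}\to\sigma$ almost everywhere, (A2) follows. For almost every $x$ we have $\cC(x)=\{e(x)\}$. Near such a point, $\sigma$ takes its values almost everywhere in an arbitrarily narrow convex cone around $e(x)$.
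Mollification preserves this property, so (A3) holds. Theorem~\ref{t:wz} now gives the sufficiency in part 1.

We turn to part 2. For $z\in\bR^m$, let $x+\e g_{\e,\delta}(x,z)$ be the image of $x$ under the flow of $z\cdot\sigma^\delta$ at time $\e$. One step of the polygonal scheme is this map with $z=W_k-W_{k-1}$. Put
\[
g(x,z)=z\cdot\sigma(x)\ \bI_{z\in\Gamma(x)\cup(-\Gamma(x))}.
\]
We claim that
\begin{equation}\label{e:gg}
\lim_{\e\to0}\limsup_{\delta\to0}|g_{\e,\delta}(x,z)-g(x,z)|=0\quad\text{for almost every }(x,z).
\end{equation}

Let $x$ be a Lebesgue point of $\sigma$, and let $z\in\Gamma(x)$. Then $z\cdot\sigma$ is essentially bounded below by a positive constant near $x$. For $y>x$ close to $x$, the travel time from $x$ to $y$ converges, as $\delta\to0$, to
\[
\int_x^y\frac{\di u}{z\cdot\sigma(u)}=\frac{y-x}{z\cdot\sigma(x)}+o(y-x).
\]
This proves \eqref{e:gg} at $(x,z)$. The case $z\in-\Gamma(x)$ is symmetric.

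Let $E_z$ be the set of those $x$ for which $u\mapsto z\cdot u$ takes both signs on $\cC(x)$. For fixed $x$, the vectors $z\notin\Gamma(x)\cup(-\Gamma(x))$ with $x\notin E_z$ lie on the boundaries of two convex cones, and so form a null set.
It remains to consider $x\in E_z$. For fixed $z$, all but countably many such $x$ are accumulation points of $E_z$ from both sides. Then, for each $r>0$, both $(x-r,x)$ and $(x,x+r)$ contain Lebesgue points where $z\cdot\sigma$ is positive and
Lebesgue points where it is negative. For small $\delta$, the Lipschitz field $z\cdot\sigma^\delta$ therefore has a zero in each of the two intervals, and the trajectory of $x$ is trapped between them.
Thus $g_{\e,\delta}(x,z)\to0$ as $\delta\to0$, and \eqref{e:gg} is proved.

Since $|g_{\e,\delta}(x,z)|\le C|z|$, it follows that $g_{\e_n,\delta_n}\to g$ in $L^1$, locally in $x$ and with respect to the Gaussian measure in $z$, whenever $\delta_n\to0$ fast enough.
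Extend $\sigma^{\delta_n}$ periodically from a large interval by reflection. By Lemma~\ref{l:check}, Theorem~\ref{t:ip} applies, and $a(x)=\E\,g(x,Z)^2=a_*(x)$ on that interval.
As $a_*$ is bounded, the limit does not explode, and part 2 follows by stopping.

Finally, suppose that $\cC(x)$ contains two distinct unit vectors $u$, $u'$. Then the non-empty open set $\{z\colon z\cdot u>0>z\cdot u'\}$ is excluded in \eqref{e:aeff}, so $a_*(x)<|\sigma(x)|^2$.
If this happens on a set of positive measure, then $G_{a_*}-G$ is not constant. The processes $G_{a_*}^{-1}(G_{a_*}(x_0)+\widetilde B)$ and $G^{-1}(G(x_0)+\widetilde B)$ then have different laws.
By part 2, $X^{\e,\delta}$ does not converge to $X$. This proves the necessity in part 1.\qed

\end{document}
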